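# Hypergeometric motives with finite local monodromy and the reducible case of Darmon's program

Claude

*Autonomous unpublished manuscript*

**Abstract.** Darmon's program for the equations $Ax^q+By^n+Cz^r=0$ and $Ax^n+By^n+Cz^r=0$ requires the residual representations of a Frey motive to be irreducible. This is open when the Frey motive of a trivial solution degenerates. We isolate such trivial solutions by means of a second hypergeometric motive, whose three local monodromies are finite. Assuming GRH, we obtain irreducibility for all large exponents whose odd part has at least $15$ prime factors. For $x^n+y^n=z^r$ we obtain it for every large $n$ that is neither a prime nor twice a prime, and deduce that for these $n$ there is no non-trivial primitive solution with $z$ odd. We also prove a weaker unconditional result. Prime exponents remain open.

## 1. Introduction

Fix non-zero pairwise coprime integers $A,B,C$. We study two families of generalized Fermat equations, in which the exponent $n$ varies:

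$$Ax^q+By^n+Cz^r=0\qquad(q\ne r\text{ odd primes}),\tag{1}$$

$$Ax^n+By^n+Cz^r=0\qquad(r\ge5\text{ prime}).\tag{2}$$

An integral solution $(\alpha,\beta,\gamma)$ is *primitive* if $\gcd(\alpha,\beta,\gamma)=1$, and *non-trivial* if $\alpha\beta\gamma\neq0$. We put $\delta=\beta$ for (1) and $\delta=\alpha\beta$ for (2). The $abc$ conjecture predicts the following.

**Conjecture.** *For $n$ large, every non-trivial primitive solution has $|\delta|=1$.*

Darmon and Granville [DG] proved that there are finitely many primitive solutions for each hyperbolic triple of exponents. This proves the conjecture for the multiples of any fixed integer $k\ge3$. By the argument of Granville [Gr] and Heath-Brown [HB], it follows for a set of exponents of density one. That argument gives no rate, and it says nothing along a sequence of exponents whose least prime factor tends to infinity.

**The modular method.** Darmon's program [Da] aims at all large exponents. In the hypergeometric form given to it by Golfieri Madriaga and Pacetti [GP], it has four steps.

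(I) Attach to a solution a rank two motive over a fixed totally real field $K$. Its residual representations $\bar\rho_{\mathfrak p}$, for $\mathfrak p\mid n$, have bounded conductor.

(II) Prove that the motive is modular.

(III) Prove that some $\bar\rho_{\mathfrak p}$ is irreducible, and lower the level.

(IV) Discard the finitely many newforms that result.

Step (I) is carried out in [Da] and [GP], and step (II) by Mocanu, Pacetti and Villagra Torcomian [MPV]. Irreducibility is singled out in [GP] as the main missing ingredient.

The known irreducibility arguments need a small prime of potentially good reduction; see for instance [CK] and [BCDF]. Such a prime need not exist. The equation $x^q+By^n+z^r=0$ has the solution $(1,0,-1)$, at which the Frey motive degenerates, and another solution could be congruent to it modulo all small primes. For Frey elliptic curves this situation is handled by Mazur's theorem [Ma]. No analogue of that theorem is known for the non-arithmetic triangle groups behind (1) and (2).

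**Results.** Let $S$ be the set of primes dividing $ABCqr$ for (1), and $ABCr$ for (2). Write $m$ for the odd part of $n$, and $\Omega(m)$ for its number of prime factors, counted with multiplicity. By GRH we mean the Riemann hypothesis for all Dedekind zeta functions.

**Theorem A.** *Let $n$ be sufficiently large in terms of the coefficients and the fixed exponents. Suppose that one of the following holds.*

* (a) *The equation is (1), and $m$ has a prime factor at most $(\log n)^{1/21}$.*
* (b) *The equation is (1), GRH holds, and $\Omega(m)\ge15$.*
* (c) *The equation is (2), GRH holds, and $\Omega(m)\ge4$.*
* (d) *The equation is (2) with $|A|=|B|=1$, GRH holds, and $\Omega(m)\ge2$.*

*Then for every non-trivial primitive solution with $|\delta|>1$ there is a prime $\mathfrak p\mid m$ of $K$ such that $\bar\rho_{\mathfrak p}$ is absolutely irreducible.*

No local condition is imposed on the solution. Combining this with modularity gives Diophantine consequences, without computing any space of newforms.

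**Theorem B.** *Let $\ell_0\notin S$ be a prime. In each of the cases (a)–(d), and for $n$ sufficiently large in terms of $\ell_0$ as well, there is no non-trivial primitive solution with $\ell_0\mid\delta$.*

**Corollary C.** *Assume GRH, and let $r\geq5$ be prime. If $n$ is large and is neither a prime nor twice a prime, then $x^n+y^n=z^r$ has no non-trivial primitive solution with $z$ odd.*

**Corollary D.** *Let $ABC$ be odd. The number of $n\le X$ for which (1) has a non-trivial primitive solution with $y$ even is $O(X/\log\log X)$. Under GRH it is $O(X/\log X)$.*

These results fall short of the conjecture in three ways.

* Prime exponents are not covered. For $x^p+y^p=z^r$ the method misses them by a power of $\log p$ (Remark 6.2).
* Solutions that resemble a trivial solution with complex multiplication are not excluded.
* Cases (b)–(d) are conditional. The Riemann hypothesis for totally real and CM fields, announced in [Li], does not cover the fields we use.

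(The bibliography of arXiv:2612.34807 lists a preprint by OpenAI with Beal's conjecture in its title, which we have not been able to consult. That conjecture concerns the case $|ABC|=1$.)

**Strategy.** As in Mazur's proof, reducibility forces the solution to meet a cusp modulo every small prime. Mazur then uses a rank zero quotient of a modular Jacobian. We use instead a hypergeometric motive whose projective local monodromies have orders $q,p,r$, where $p$ is the least prime factor of $m$.

The conductor of this second motive is bounded independently of the solution. Its Frobenius trace vanishes at the primes that divide $\beta$ and have norm $-1$ modulo $p$. If all small primes divide $\beta$, the Faltings–Serre argument shows that the motive has complex multiplication. An $\ell$-adic period computation shows that it does not.

The abelian varieties attached to cocompact triangle groups go back to Cohen and Wolfart [CW], and Alpöge [Al] used them for Diophantine purposes. The period computation follows the ideas of Lawrence and Venkatesh [LV].

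The article is organized as follows. Section 2 recalls the Frey motives, and Section 3 studies the reducible case. Section 4 introduces the second motive, and Section 5 uses it to isolate the cusp. Section 6 proves sharper bounds for (2). Section 7 contains the proofs of the results stated above.

Throughout, solutions are non-trivial and primitive. Implied constants, and the meaning of "large", depend only on $A,B,C,q,r$ and, where it occurs, $\ell_0$.

## 2. A guide to the Frey motives

### 2.1. Specializations

Let $U=\mathbb P^1\setminus\{0,1,\infty\}$. Let $g_0,g_1,g_\infty$ be the standard generators of its geometric fundamental group, with $g_0g_1g_\infty=1$. For a prime $\lambda$ of a number field $F$ and a point $t\in U(F)$, put
$$v_0=\max(0,v_\lambda(t)),\qquad v_1=\max(0,v_\lambda(1-t)),\qquad v_\infty=\max(0,-v_\lambda(t)).$$

The next lemma is standard; compare [Da, Lemma 1.2].

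**Lemma 2.1.** *Let $\Sigma$ be a continuous homomorphism from $\pi_1(U_{\mathcal O_{F,\lambda}})$ to a profinite group, and let $\Sigma_t$ be its specialization at $t$.*

1. *If every $v_i$ is zero, then $\Sigma_t$ is unramified.*
2. *If $v_i>0$, then up to conjugation the image of inertia is generated by $\Sigma(g_i)^{v_i}$. Moreover, the decomposition group normalizes $\langle\Sigma(g_i)\rangle$ and acts on it through the cyclotomic character.*

*Proof.* In the first case $t$ is an integral point of $U$. In the second case, let $s$ be the standard coordinate at $i$. The point $t$ factors through $\operatorname{Spec}\mathcal O_{F,\lambda}[[s]][1/s]$. By Abhyankar's lemma, every finite étale cover of this scheme is dominated by one obtained from an unramified extension of $\mathcal O_{F,\lambda}$ by adjoining a root of $s$ of order prime to $\lambda$. Both assertions now follow from Kummer theory. ∎

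### 2.2. The motives

To a solution of (1) or (2) we attach, respectively,
$$t=-\frac{A\alpha^q}{C\gamma^r}\qquad\text{or}\qquad t=-\frac{A\alpha^n}{C\gamma^r}.$$
In both cases $1-t=-B\beta^n/(C\gamma^r)$. At primes outside $S$, the numbers $v_0,v_1,v_\infty$ are divisible by the exponents of $x,y,z$, respectively.

We use the following motives from [GP].

* For (1), the motive $\mathcal H((\frac1r,-\frac1r),(\frac1q,-\frac1q)\,|\,t)$, with $K=\mathbb Q(\zeta_q)^+\mathbb Q(\zeta_r)^+$ and $K_0=\mathbb Q(\zeta_{qr})$.
* For (2), the motive $\mathcal H((\frac1r,-\frac1r),(1,1)\,|\,t)$, with $K=\mathbb Q(\zeta_r)^+$ and $K_0=\mathbb Q(\zeta_r)$.

After a Tate twist, each gives a compatible system $\rho_{\mathfrak p}:\mathrm{Gal}_K\to\mathrm{GL}_2(K_{\mathfrak p})$ with cyclotomic determinant. We need the following properties; see [GP, §§2 and 4] and [MPV, Theorem 3.2].

**(F1)** Over $K_0$, a sum of copies of $\rho_{\mathfrak p}$ is the rational $\mathfrak p$-adic Tate module of an abelian variety of fixed dimension. This variety is the new part of the Jacobian of Euler's curve.

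**(F2)** Let $\lambda\notin S$. If $\lambda\nmid\delta$, the variety has good reduction at $\lambda$. If $\lambda\mid\delta$, it has multiplicative reduction at $\lambda$.

**(F3)** Let $\mathfrak p\mid p$ and $p^k\mid n$. There is a stable lattice $T$ such that $T/p^kT$ is unramified outside $S\cup\{p\}$.

**(F4)** If $p\mid n$ is odd and $p\notin S$, then $\bar\rho_{\mathfrak p}$ is finite flat at the primes above $p$.

To obtain (F3), choose a lattice stable under the whole fundamental group and apply Lemma 2.1. The $n$-th power of a unipotent $2\times2$ matrix is trivial modulo $n$.

## 3. The reducible case

For a prime $\lambda$ of good reduction, let $a_\lambda\in\mathcal O_K$ be the trace of Frobenius. Let $\omega$ be the mod $p$ cyclotomic character.

**Proposition 3.1.** *There are a constant $p_0$ and a finite Galois extension $K_1/\mathbb Q$, containing $K_0$ and unramified outside $S$, with the following property. Let $p>p_0$, let $p^k\mid n$ with $k\geq1$, and let $\mathfrak p\mid p$. If $\bar\rho_{\mathfrak p}$ is not absolutely irreducible, then*
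$$a_\lambda\equiv1+\mathrm N\lambda\pmod{\mathfrak p^k}$$
*for every prime $\lambda\notin S$ of $K_1$ that does not divide $\delta$.*

The proof combines the usual analysis of isogeny characters with Ribet's construction of extension classes [Ri].

*Proof.* **Step 1: the characters.** Let $\mathbb F=\mathcal O_K/\mathfrak p$. Since $\bar\rho_{\mathfrak p}$ is odd, it is reducible over $\mathbb F$. Its semisimplification is $\theta\oplus\omega\theta^{-1}$, where $\theta$ is unramified outside $S\cup\{p\}$ and infinity. By (F1), the variety becomes semistable over an extension of bounded degree. So there is a fixed even integer $w$ such that $\theta^w$ is unramified outside $p$.

By (F4) and Raynaud's theorem [Ra], on inertia above $p$ the character $\theta$ is a product of fundamental characters with exponents $s_\tau\in\{0,1\}$. These are indexed by $\tau\in\mathrm{Gal}(K/\mathbb Q)$. Class field theory gives
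$$\prod_\tau\tau(u)^{ws_\tau}\equiv1\pmod{\mathfrak p}$$
for every unit $u$ of $K$.

Apply this to a fixed basis of the units. For $p$ large the congruences are equalities. Since $K$ is totally real, Dirichlet's unit theorem then shows that all the $s_\tau$ are equal.

After interchanging the two characters, we may assume that $\theta$ is unramified at $p$. It then has bounded order, and therefore belongs to a finite set of characters. Choose $K_1$ so that all of them are trivial on $\mathrm{Gal}_{K_1}$. From now on we work over $K_1$.

The residual constituents are now $1$ and $\omega$. Let $v\mid p$. If $v$ is a multiplicative prime, then $T$ has a saturated line $L_v$, stable under the decomposition group, such that $T/L_v$ is unramified. The same holds if $v$ is a prime of good reduction: by [Ra], the trivial constituent is étale, so the $\mathfrak p$-divisible group is ordinary. In both cases the decomposition group acts on $L_v/\mathfrak pL_v$ by $\omega$.

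**Step 2: a vanishing statement.** We claim that for $p$ large, a class in $H^1(K_1,\mathbb F(-1))$ is zero if it is unramified outside $S\cup\{p\}$ and locally trivial above $p$.

Let $v$ lie above $S$. Then $\mathrm Nv^2\not\equiv1\pmod p$, so the local $H^1$ at $v$ vanishes. The class is therefore locally trivial everywhere above $S\cup\{p\}$.

By Poitou–Tate duality it is enough to show that $H^2(\mathcal O_{K_1}[1/Sp],\mu_p^{\otimes2})=0$. By Tate [Ta], this group is $K_2(\mathcal O_{K_1}[1/Sp])/p$. The group $K_2(\mathcal O_{K_1}[1/Sp])$ has order
$$|K_2(\mathcal O_{K_1})|\prod_{v\mid Sp}(\mathrm Nv-1).$$
This is finite by Garland [Ga], and it is prime to $p$ for $p$ large. The claim follows.

**Step 3: lifting reducibility.** Choose $\sigma$ with $\omega(\sigma)\ne1$, and a basis of $T$ in which $\rho_{\mathfrak p}(\sigma)$ is diagonal. In this basis the residual representation is triangular. Write
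$$\rho_{\mathfrak p}=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a\equiv1,\quad d\equiv\omega\pmod{\mathfrak p}.$$

Let $j$ be the least valuation of a value of $b$, and suppose that $j<k$. We have $b(gh)=a(g)b(h)+b(g)d(h)$. Hence the reduction of $b/(p^jd)$ is a cocycle with values in $\mathbb F(-1)$. It is non-zero and vanishes at $\sigma$, so it is not a coboundary. By (F3) it is unramified outside $S\cup\{p\}$.

Let $v\mid p$. The line $L_v$ is not congruent to the first coordinate axis, because that axis, if it is residually stable, carries the trivial character. So $L_v$ is spanned by a vector $(\xi,1)$. If $\psi\equiv\omega$ is the character on $L_v$, then
$$b=(\psi-a)\xi$$
on the decomposition group. Since $\omega$ is non-trivial on that group, $p^j\mid\xi$, and our cocycle is a coboundary at $v$. This contradicts Step 2.

Thus $b\equiv0\pmod{\mathfrak p^k}$, and the same identity gives $\xi\equiv0\pmod{\mathfrak p^k}$. So $a\bmod\mathfrak p^k$ is a character, equal at $v$ to the character on $T/(L_v+p^kT)$. It has $p$-power order and is unramified outside $S$.

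For $p$ large, $p$ does not divide the order of the ray class group of $K_1$ whose modulus is the product of the primes above $S$. Hence $a\equiv1\pmod{\mathfrak p^k}$, and $d$ is congruent to the cyclotomic character.

This proves the congruence when $\lambda\nmid p$. When $\lambda\mid p$, we have $a_\lambda=u+\mathrm N\lambda/u$, where $u$ is the eigenvalue of Frobenius on $T/L_\lambda$. We have just seen that $u\equiv1\pmod{\mathfrak p^k}$. ∎

**Definition 3.2.** A solution is *Eisenstein modulo* an integer $M$ if $a_\lambda\equiv1+\mathrm N\lambda\pmod{M\mathcal O_K}$ for all primes $\lambda\notin S$ of $K_1$ that do not divide $\delta$.

**Lemma 3.3.** *If a solution is Eisenstein modulo $M$, then every prime $\lambda\notin S$ of $K_1$ with $\mathrm N\lambda<M/4$ divides $\delta$.*

*Proof.* Suppose that $\lambda\nmid\delta$. By the Weil bound, $(1+\mathrm N\lambda-a_\lambda)/M$ is a non-zero algebraic integer, and all its conjugates have absolute value at most $4\mathrm N\lambda/M$. So $4\mathrm N\lambda\ge M$. ∎

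## 4. A motive with finite local monodromy

In this section and the next we consider equation (1). Let $p$ be a large prime and put $N=pqr$. Define
$$a=\tfrac12\left(1-\tfrac1p-\tfrac1q-\tfrac1r\right),\qquad b=a+\tfrac1r,\qquad c=1-\tfrac1q,$$
so that $c-a-b=1/p$.

The four numbers $c-a$, $b+1-c$, $a$ and $1-b$ lie in $(0,1)\cap\frac1N\mathbb Z$, and their sum is $2$. The number $a$ has exact denominator $N$. Consider Euler's curve
$$\mathcal C_t:\quad Y^N=X^{N(c-a)}(X-1)^{N(b+1-c)}(X-t)^{Na}.$$
Its smooth projective models form a smooth family over $U_{\mathbb Z[\zeta_N,1/N]}$.

Let $\mathcal A_t$ be the new part of the Jacobian. It carries an action of $\mathbb Z[\zeta_N]$, and its first cohomology has rank two over $\mathbb Q(\zeta_N)$. We use the following classical facts; see [Ar] and [CW].

* In the eigenspace containing $\eta=dX/Y$, the holomorphic forms are exactly the multiples of $\eta$.
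* The class of $\eta$ satisfies the hypergeometric equation with parameters $a,b;c$.
* The monodromy of this equation is irreducible, and $g_0,g_1,g_\infty$ have projective orders $q,p,r$.
* The element $g_1$ acts on the whole cohomology of $\mathcal A_t$ with order $p$.

### 4.1. Field of definition

Let $\ell\equiv1\pmod N$ be a prime. Choosing a prime of $\mathbb Q(\zeta_N)$ above $\ell$ cuts out of the Tate module of $\mathcal A_t$ a local system $\mathcal L$ of rank two over $\mathbb Z_\ell$.

Put $F=K_1\mathbb Q(\zeta_p)^+$, and let $\varepsilon$ be the quadratic character of $F(\zeta_p)/F$.

**Lemma 4.1.** *The projectivization of $\mathcal L$ over $F(\zeta_p)$ extends to a representation*
$$\Sigma:\pi_1\big(U_{\mathcal O_F[1/N\ell]}\big)\to\mathrm{PGL}_2(\mathbb Z_\ell).$$

*Proof.* Twist the geometric monodromy by a character of odd order so that it takes values in $\mathrm{SL}_2(\mathbb Z_\ell)$. Call the result $\sigma$. The eigenvalues of $\sigma(g_i)$ are $\xi_i^{\pm1}$, where $\xi_0,\xi_1,\xi_\infty$ are roots of unity of orders $q,p,r$. No product $\xi_0^{\pm1}\xi_1^{\pm1}\xi_\infty^{\pm1}$ is congruent to $1$ modulo $\ell$. So $\sigma$ is absolutely irreducible modulo $\ell$.

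Let $\tau\in\pi_1(U_F)$. Conjugation by $\tau$ sends $g_i$ to a conjugate of $g_i^e$, where $e\equiv1\pmod{qr}$ and $e\equiv\pm1\pmod p$. It therefore preserves the traces of $g_0$, $g_1$ and $g_0g_1$. These three traces determine the character of an $\mathrm{SL}_2$-representation of a group on two generators.

Hence $\sigma^\tau$ is conjugate to $\sigma$. By residual irreducibility, the conjugating element is a unique element $\Sigma(\tau)\in\mathrm{PGL}_2(\mathbb Z_\ell)$.

Uniqueness shows that $\Sigma$ is a homomorphism, and that it agrees with the projectivization of $\mathcal L$ over $F(\zeta_p)$. Finally, $\mathcal L$ is lisse away from $N\ell$ and $F(\zeta_p)/F$ is unramified away from $p$. So $\Sigma$ factors through the stated integral model. ∎

**Lemma 4.2.** *Let $t$ come from a solution of (1), and suppose that $p\mid n$.*

1. *The representation $\Sigma_t$ is unramified outside $S\cup\{p,\ell\}$.*
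2. *If a prime $\lambda\notin S\cup\{p,\ell\}$ of $F$ divides $\beta$ and $\varepsilon(\lambda)=-1$, then $\Sigma_t(\mathrm{Frob}_\lambda)$ has trace zero.*

*Proof.* Outside $S$, the numbers $v_0,v_1,v_\infty$ are divisible by $q,p,r$. So (1) follows from Lemma 2.1.

In (2) we have $v_1>0$ and $\mathrm N\lambda\equiv-1\pmod p$. By Lemma 2.1, Frobenius conjugates an element of order $p$ to its inverse. It therefore interchanges the two fixed points of that element, and so has trace zero. ∎

### 4.2. Fibres near $t=1$

**Proposition 4.3.** *Let $\ell\equiv1\pmod N$. Let $t\in\mathbb Q\setminus\{1\}$ be such that $v_\ell(1-t)$ is a positive multiple of $p$. Then the commutant of $\mathbb Q(\zeta_N)$ in $\mathrm{End}_{\overline{\mathbb Q}}(\mathcal A_t)\otimes\mathbb Q$ is $\mathbb Q(\zeta_N)$ itself.*

*Proof.* Let $W=W(\overline{\mathbb F}_\ell)$ and $R=W[[u]]$. Write $1-t=u_0^p$ with $0\ne u_0\in\ell W$. Pull the family back along $u\mapsto1-u^p$.

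**The integral model.** The pulled-back abelian variety has good reduction at every height one prime of $R$. At primes other than $(u)$, this holds because the curve is smooth over $R[1/u]$. At $(u)$ it follows from the Néron–Ogg–Shafarevich criterion, since $g_1^p$ acts trivially. By the purity theorem of Vasiu and Zink [VZ], which applies to $W[[u]]$, the variety extends to an abelian scheme $\mathcal B$ over $R$.

Let $H$ be the eigenspace of $H^1_{\rm dR}(\mathcal B/R)$ corresponding to $\eta$. Crystalline cohomology identifies its fibres at $u=0$ and $u=u_0$, and this identification is parallel transport for the Gauss–Manin connection; see [BO] and [LV, §3]. Call the common space $D$, with $\ell$ inverted. It is stable under the crystalline Frobenius because $\ell\equiv1\pmod N$.

**Two distinguished lines.** The substitution $u\mapsto\zeta_pu$ lifts to $\mathcal B$ and fixes $\eta$. It induces an automorphism $\mu$ of the fibre $\mathcal B_0$, with $\mu^p=1$. Choose horizontal sections $e_0,e_1$ whose values at $0$ form an eigenbasis for $\mu$, and write
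$$\eta=f_0e_0+f_1e_1,\qquad f_i\in W[1/\ell]((u)).$$

The $f_i$ are solutions of the hypergeometric equation. They are linearly independent, because the monodromy is irreducible. Each is an eigenfunction for $u\mapsto\zeta_pu$. So, up to order and non-zero constants,
$$f_0={}_2F_1\left(a,b;1-\tfrac1p;u^p\right),\qquad f_1=u\cdot{}_2F_1\left(c-a,c-b;1+\tfrac1p;u^p\right).$$
In particular, $\mu$ has distinct eigenvalues on $D$.

These eigenvalues lie in $\mathbb Z_\ell$, so the two eigenlines split the filtered $\varphi$-module of $\mathcal B_0$. One of them is its Hodge line. By weak admissibility, they have Frobenius slopes $1$ and $0$. They are therefore preserved by every endomorphism of the special fibre that commutes with $\zeta_N$.

**Non-vanishing.** Let $(x)_k$ denote the rising factorial. For $x\in\mathbb Z_\ell$ we have $(x)_k\in k!\,\mathbb Z_\ell$. Counting multiples of each power of $\ell$ gives
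$$v_\ell\big((1\pm\tfrac1p)_k\big)\le v_\ell(k!)+\log_\ell(pk+1)\le v_\ell(k!)+k,$$
where we used $\ell>p$. So the $k$-th coefficient of each of the two hypergeometric series has valuation at least $-k$.

Since $v_\ell(u_0^p)\ge p$, both series are congruent to $1$ modulo $\ell$ at $u_0$. Hence $f_0(u_0)f_1(u_0)\ne0$. The Hodge line of $\mathcal A_t$ in $D$ is thus different from both eigenlines of $\mu$.

**Conclusion.** Suppose that the commutant is larger than $\mathbb Q(\zeta_N)$. It is a semisimple algebra, so it contains an element whose characteristic polynomial over $\mathbb Q(\zeta_N)$ has two distinct roots. This element is defined over $W[1/\ell]$, because $\mathcal A_t$ has good reduction there. It acts on $D$ with distinct eigenvalues, and preserves both slope lines and the Hodge line. These are three different lines, which is impossible. ∎

## 5. Isolating the cusp

We use two standard estimates. Let $L/F$ be a Galois extension of number fields, and let $d_L$ be the absolute value of the discriminant of $L$. Every conjugacy class of $\mathrm{Gal}(L/F)$ is the Frobenius class of a prime $\lambda$, unramified in $L$, with
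$$\mathrm N\lambda\le d_L^{O(1)}\quad\text{unconditionally [LMO]},\qquad \mathrm N\lambda\ll(\log d_L)^2\quad\text{under GRH [BS]}.\tag{3}$$
If $L$ has degree $n_L$ and is unramified outside a set $P$ of rational primes, then [Se, §1]
$$\log d_L\le n_L\Big(\sum_{l\in P}\log l+|P|\log n_L\Big).\tag{4}$$

**Theorem 5.1.** *Let $p$ be a large prime dividing $n$. For every solution of (1) there is a prime $\lambda\notin S$ of $K_1$ with $\lambda\nmid\beta$ and*
$$\mathrm N\lambda\le\exp(p^{20}).$$
*Under GRH there is one with $\mathrm N\lambda\ll(p\log p)^{14}$.*

*Proof.* Unconditionally, let $\ell$ be the least prime congruent to $1$ modulo $N$. Then $\ell\ll p^6$ by [HB2]. Under GRH, let $\ell$ instead be the least prime that splits completely in $K_1(\zeta_p)$. Then $\ell\ll(p\log p)^2$ by (3) and (4).

If $\ell\nmid\beta$, any prime of $K_1$ above $\ell$ satisfies the required bound. So assume that $\ell\mid\beta$. Then Proposition 4.3 applies to $t$.

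**There is an element $g\in\mathrm{Gal}_F$ with $\varepsilon(g)=-1$ such that $\Sigma_t(g)$ has non-zero trace.** Suppose not. Then $\Sigma_t(g)$ is an involution whenever $\varepsilon(g)=-1$. For such a $g$, and for $h\in\ker\varepsilon$, both $\Sigma_t(g)$ and $\Sigma_t(gh)$ are involutions. So $\Sigma_t(g)$ conjugates $\Sigma_t(h)$ to its inverse. It follows that $\Sigma_t(\ker\varepsilon)$ is abelian.

The representation $\mathcal L_t\otimes\mathbb Q_\ell$ is semisimple by Faltings [Fa], and it has abelian projective image. So an open subgroup acts through a torus. By Faltings's theorem on endomorphisms, the commutant of $\mathbb Q(\zeta_N)$ in $\mathrm{End}_{\overline{\mathbb Q}}(\mathcal A_t)\otimes\mathbb Q$ has dimension at least two over $\mathbb Q(\zeta_N)$. This contradicts Proposition 4.3.

**A small quotient detects this.** Let $R_\pm\subset M_2(\mathbb Z_\ell)$ be the $\mathbb Z_\ell$-span of all lifts to $\mathrm{GL}_2(\mathbb Z_\ell)$ of the elements $\Sigma_t(g)$ with $\varepsilon(g)=\pm1$. The external direct sum $\mathcal R=R_+\oplus R_-$ is a graded ring, and we obtain a continuous homomorphism
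$$\mathrm{Gal}_F\to(\mathcal R/\ell\mathcal R)^\times/\mathbb F_\ell^\times.$$
Its values are classes of homogeneous elements, and each $R_\pm$ has rank at most $4$. So its image has order at most $2(\ell^4-1)/(\ell-1)$. Let $L_0$ be the field that it cuts out. This field contains $F(\zeta_p)$, and by Lemma 4.2 it is unramified outside $S\cup\{p,\ell\}$.

By the previous step, $\operatorname{tr}R_-=\ell^j\mathbb Z_\ell$ for some finite $j$. Choose $g$ with $\varepsilon(g)=-1$ such that a lift of $\Sigma_t(g)$ has trace of valuation $j$. Suppose that $g'$ has the same image as $g$ in $\mathrm{Gal}(L_0/F)$. Then $\varepsilon(g')=-1$, and a suitable lift of $\Sigma_t(g')$ is congruent to that of $\Sigma_t(g)$ modulo $\ell R_-$. So $\Sigma_t(g')$ also has non-zero trace.

**A small prime detects it too.** Enlarge $L_0$ to a field $L$ by adjoining $\sqrt{(-1)^{(\ell-1)/2}\ell}$ and roots of unity of fixed order supported on $S$. We do this so that every prime of $F$ above $S\cup\{p,\ell\}$ ramifies in $L$. The primes above $p$ already ramify in $F(\zeta_p)$.

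We have $n_L\ll p\ell^3$, so (4) gives $\log d_L\ll p\ell^3\log p$. This is $\ll p^{19}\log p$ unconditionally, and $\ll(p\log p)^7$ under GRH.

By (3), there is a prime $\lambda$ of $F$, unramified in $L$ and within the stated bounds, whose Frobenius is conjugate to $g$ in $\mathrm{Gal}(L/F)$. It lies outside $S\cup\{p,\ell\}$, it satisfies $\varepsilon(\lambda)=-1$, and its Frobenius has non-zero trace. By Lemma 4.2 it does not divide $\beta$. The prime of $K_1$ below it has the required properties. ∎

## 6. The family $(n,n,r)$

For equation (2) we can use a curve of fixed genus, which gives much better bounds. Put $e=1$ if $|A|=|B|=1$, and $e=2$ otherwise.

**Theorem 6.1.** *Assume GRH. Let $p$ be a large prime dividing $n$. Let $M$ be a multiple of $p$ that is coprime to $d=[K:\mathbb Q]$. If a solution of (2) is Eisenstein modulo $M$, then*
$$M\ll p^{2e-1}(\log p)^4.$$

*Proof.* **An auxiliary curve.** Choose $\theta$ with $\theta^p=-B/A$, taking $\theta=\pm1$ when $e=1$. Let $\zeta=\zeta_p$, and put
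$$E=K_1(\zeta,\theta),\qquad T=\frac{(\alpha/\beta)^{n/p}}{\theta}.$$
Then $[E:\mathbb Q]\ll p^e$ and $1-T^p=-C\gamma^r/(B\beta^n)$. Consequently, at a prime outside $S\cup\{p\}$, the valuation of $T-\zeta^i$ is a multiple of $r$ whenever it is positive.

Let $s$ be the Möbius transformation that sends $\zeta,\zeta^2,1$ to $0,1,\infty$. It belongs to $\mathrm{PGL}_2(\mathbb Z[\zeta,1/p])$. For $\xi\in\{T,0,\infty\}$, let $J_\xi$ be the Jacobian of
$$Y^r=X(X-1)(X-s(\xi)).$$

Since $r\geq5$, the three local monodromies of this family are semisimple and of order $r$. By Lemma 2.1, the $r$-adic Tate modules of $J_T$, $J_0$ and $J_\infty$ are unramified outside $S\cup\{p\}$. Let $\chi_T,\chi_0,\chi_\infty$ be their characters on $\mathrm{Gal}_E$, and put
$$\Phi=(\chi_T-\chi_0)(\chi_T-\chi_\infty).$$

If a prime $\lambda\notin S\cup\{p\}$ divides $\alpha\beta$, then $T$ reduces to $0$ or $\infty$ modulo $\lambda$. So $J_T$ has the same reduction as $J_0$ or $J_\infty$, and $\Phi(\mathrm{Frob}_\lambda)=0$.

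**The function $\Phi$ is not identically zero.** Suppose that it is. The identity component of the Zariski closure of the joint Galois image is irreducible. So one of the two factors of $\Phi$ vanishes on an open subgroup. By [Fa], $J_T$ is then geometrically isogenous to $J_0$ or $J_\infty$. The isogeny is defined over the field of $3$-torsion points of the two varieties [Si], which has bounded degree over $E$.

The numbers $s(0)$ and $s(\infty)$ have bounded height, and hence so do $J_0$ and $J_\infty$. In fixed dimension, the isogeny theorem of Gaudron and Rémond [GR] bounds the degree of a minimal isogeny by a polynomial in the height and in the degree of the field. So there is an isogeny of degree $p^{O(1)}$, and the Faltings height of $J_T$ is $O(\log p)$.

Our family of Jacobians is fixed and non-isotrivial. The comparison of Faltings heights with theta heights [Fa, Pa] therefore gives $h(s(T))\ll\log p$. Hence $h(\alpha/\beta)\ll\log p$.

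On the other hand, by Lemma 3.3 every prime outside $S$ that is smaller than $M/4$ and splits completely in $K_1$ divides $\alpha\beta$. Such a prime does not divide both $\alpha$ and $\beta$. So $h(\alpha/\beta)\gg M\ge p$. This is a contradiction for $p$ large.

**Many small primes do not divide $\alpha\beta$.** The function $\Phi$ is a difference of characters of $\mathbb Z_r$-representations of bounded dimension. Let $\mathcal R$ be the $\mathbb Z_r$-algebra spanned by their joint image, and let $L/E$ be the extension cut out by $(\mathcal R/r\mathcal R)^\times$. It has bounded degree and is unramified outside $S\cup\{p\}$. As in the proof of Theorem 5.1, there is a conjugacy class of $\mathrm{Gal}(L/E)$ above which $\Phi$ does not vanish.

Put $Z=p^{2e}(\log p)^6$. By (4), $\log d_L\ll p^e\log p$. Under GRH, the error term in the Chebotarev theorem at $Z$ is [Se, Théorème 4]
$$O\big(\sqrt Z\,p^e\log p\big)=O\big(p^{2e}(\log p)^4\big).$$
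The main term is $\gg p^{2e}(\log p)^5$. The primes of degree greater than one, together with those above $S\cup\{p\}$, number $O(p^e\sqrt Z)$ and are negligible.

Each rational prime lies below $O(p^e)$ primes of $E$. So there are
$$\gg p^e(\log p)^5\tag{5}$$
rational primes $l\le Z$ outside $S$ that split completely in $K_1(\zeta)$ and do not divide $\alpha\beta$.

**There is little room for these primes.** Let $l$ be one of them, and let $\lambda\mid l$ be a prime of $K_1$. The integer $j=\mathrm{Tr}_{K/\mathbb Q}(a_\lambda)$ satisfies
$$|j|\le2d\sqrt Z,\qquad j\equiv d(1+l)\pmod M.$$
Since $l\equiv1\pmod p$, we have $j\equiv2d\pmod p$. This leaves $O(\sqrt Z/p)$ possible values of $j$, and each of them determines $l$ modulo $M$.

Comparing with (5) gives
$$p^e(\log p)^5\ll p^{e-1}(\log p)^3\left(\frac{p^{2e}(\log p)^6}{M}+1\right).$$
For $p$ large the term $+1$ is negligible, and the theorem follows. ∎

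**Remark 6.2.** Take $x^p+y^p=z^r$ with $p$ prime. If $\bar\rho_{\mathfrak p}$ is reducible for all $\mathfrak p\mid p$, the solution is Eisenstein modulo $M=p$. Theorem 6.1 excludes only $M\gg p(\log p)^4$. We do not know how to close this gap.

## 7. Proofs of the main results

**Proof of Theorem A.** Fix $k\ge3$. If $k\mid n$, a solution with exponent $n$ gives a primitive solution with exponent $k$, by raising $\beta$ (and also $\alpha$, in equation (2)) to the power $n/k$. The triples $(q,k,r)$ and $(k,k,r)$ are hyperbolic. By [DG], the new solution belongs to a finite set, and since $|\delta|>1$, this bounds $n$.

We may therefore assume that $4\nmid n$ and that all prime factors of $m$ are as large as we wish. In particular $m\ge n/2$. Let $p$ be the least prime factor of $m$.

Suppose that $\bar\rho_{\mathfrak p}$ fails to be absolutely irreducible for every $\mathfrak p\mid m$. The primes dividing $m$ are unramified in $K$. So Proposition 3.1 shows that the solution is Eisenstein modulo $m$.

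For equation (1), Lemma 3.3 and Theorem 5.1 give $m\le4\exp(p^{20})$. Hence $\log n<p^{21}$, contrary to (a). Under GRH they give $m\ll(p\log p)^{14}$. Hence $m<p^{15}$, contrary to (b).

For equation (2), Theorem 6.1 with $M=m$ gives $m<p^{2e}$. This contradicts (c) and (d). ∎

**Proof of Theorem B.** Since $\ell_0\mid\delta$, we have $|\delta|>1$ and $v_{\ell_0}(t(1-t))\ge n$. For $n$ large, $t$ therefore avoids any given finite set. As in the previous proof, all prime factors of $m$ are large. By Theorem A, there is a prime $\mathfrak p\mid m$, lying above a large prime $p$, such that $\bar\rho_{\mathfrak p}$ is absolutely irreducible.

*Modularity.* By [MPV, Theorem A], the Frey motive of (2) is modular for all $t$ outside a finite set. The Frey motive of (1) is modular for $t$ outside the same set, provided that $-t$ or $1-t$ is not a square in $K_0$.

Suppose that both are squares in $K_0$. Then outside $S$ the numbers $v_0,v_1,v_\infty$ are divisible by $2q,2,2r$. So $t$ comes from a primitive solution of one of finitely many equations of hyperbolic signature $(2q,2,2r)$. By [DG], there are finitely many such $t$. Thus the Frey motive is modular for $n$ large.

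*Lowering the level.* The representation $\bar\rho_{\mathfrak p}$ remains absolutely irreducible over $K(\zeta_p)$. Otherwise it would be induced from a quadratic extension ramified above $p$, and the projective image of inertia above $p$ would have order $2$. By (F4) and [Ra], that image has order at least $p-1$.

By (F1), (F3), (F4) and [BD, Theorem 3.2.2], $\bar\rho_{\mathfrak p}$ arises from a Hilbert newform $f$ of parallel weight two. Its level is supported on $S$ and is bounded, because an abelian variety of fixed dimension has bounded conductor exponents. So $f$ belongs to a finite set that does not depend on $n$ or on the solution.

*Elimination.* Let $\lambda_0\mid\ell_0$ be a prime of $K$. By (F2), the Frey motive has multiplicative reduction at $\lambda_0$, while $f$ is unramified there. Hence $p$ divides the norm of
$$a_{\lambda_0}(f)^2-(1+\mathrm N\lambda_0)^2.$$
This number is non-zero by the Ramanujan bound, and it takes finitely many values. So $p$ is bounded, which is a contradiction. ∎

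**Proof of Corollary C.** If $z$ is odd, then $xy$ is even. If $4\mid n$, the first paragraph of the proof of Theorem A bounds $n$. Otherwise $\Omega(m)\ge2$, and we apply case (d) of Theorem B with $\ell_0=2$. ∎

**Proof of Corollary D.** Apply Theorem B with $\ell_0=2$. Let $X$ be large, and suppose that an exponent $n\in[\sqrt X,X]$ admits such a solution. Then $4\nmid n$, and every odd prime factor of $n$ exceeds $z=(\tfrac12\log X)^{1/21}$.

Under GRH we may take $z=X^{1/31}$, because the proof of Theorem A gives a contradiction whenever the least prime factor $p$ of $m$ satisfies $p^{15}\le m$. By Brun's sieve, the number of $n\le X$ with no odd prime factor below $z$ is $O(X/\log z)$. ∎
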